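# A short proof of the integrability criterion for cylindrical Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riedle characterised the deterministic operator-valued functions that are stochastically integrable with respect to a cylindrical Lévy process in separable Banach spaces. We give a short proof based on one Fubini argument about convolution factors. It needs no decomposition of the process, no domination theorem and no infinite-dimensional Lévy–Khintchine theory. It also covers a larger class of integrands and shows that the drift condition is redundant in reflexive spaces.

## 1. The theorem

Let $U,V$ be separable real Banach spaces. The letters $u,w$ denote elements of $U^*$, and $x$ an element of $V^*$. A *null sequence* is a sequence in $V^*$ that converges weak\* to $0$. Such a sequence is bounded.

A linear map $X:V^*\to L^0(\Omega)$ is *induced* if there is a $V$-valued random variable $S$ with $Xx=\langle S,x\rangle$ a.s. for each $x$. For any linear $X$, we call $x\mapsto Ee^{iXx}$ a *cylindrical characteristic function* (c.c.f.). By Kolmogorov's extension theorem, the c.c.f.s are the functions whose restrictions to finite-dimensional subspaces are characteristic functions. A c.c.f. is

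- *Radon* if it is the Fourier transform of a Borel probability measure on $V$;
- *∗-continuous* if it tends to $1$ along every null sequence.

Products and conjugates of c.c.f.s are c.c.f.s, and likewise for Radon ones. Radon implies ∗-continuous, by dominated convergence.

Let $L$ be a cylindrical Lévy process in $U$ [2]. Thus each $L(t):U^*\to L^0(\Omega)$ is linear and continuous, and each $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is a Lévy process. Write $\mu_{u_1,\dots,u_n}$ for its Lévy measure on $\mathbb R^n\setminus\{0\}$, and put $h(\beta)=\beta 1_{|\beta|\le1}$. Then $Ee^{iL(t)u}=e^{t\Psi(u)}$, where

$$
\Psi\Big(\sum_j t_ju_j\Big)=i\sum_j t_ja(u_j)-\tfrac12q\Big(\sum_j t_ju_j\Big)+\int\Big(e^{it\cdot y}-1-i\sum_j t_jh(y_j)\Big)\mu_{u_1,\dots,u_n}(dy).\tag{1.1}
$$

Here $(a,q,\mu)$ are the cylindrical characteristics of $L$. In [1], $q(u)$ is written $\langle u,Qu\rangle$.

Let $f:[0,T]\to\mathcal L(U,V)$, and assume that

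$$g_x:=f(\cdot)^*x\in L^2([0,T];U^*)\qquad\text{for all }x\in V^*.$$

This includes the case treated in [1], where each $g_x$ is regulated. For Borel $A\subseteq[0,T]$, Section 2 constructs the cylindrical integral $Z_Ax=\int_Ag_x\,dL$. The function $f$ is *stochastically integrable* if every $Z_A$ is induced.

Let $\varphi_A$ be the c.c.f. of $Z_A$, and put

$$\varphi=\varphi_{[0,T]},\qquad r(x)=\int_0^Tq(g_x(s))\,ds,\qquad \nu_{x_1,\dots,x_n}=\int_0^T\mu_{g_{x_1}(s),\dots,g_{x_n}(s)}\,ds .$$

The family $\nu$ is the cylindrical measure $(\mu\otimes\mathrm{leb})\circ\chi^{-1}$ of [1]. A Borel measure $\bar\nu$ on $V$ *extends* $\nu$ if its image under every map $v\mapsto(\langle v,x_j\rangle)_{j\le n}$ equals $\nu_{x_1,\dots,x_n}$ off the origin. As in [3], mass at the origin is ignored, since $L$ does not determine it.

As in [1], a σ-finite measure $\bar\nu$ on $V$ is a *Lévy measure* if it integrates each $\langle\cdot,x\rangle^2\wedge1$ and $e^\Lambda$ is Radon, where

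$$\Lambda(x)=\int_V\big(e^{i\langle v,x\rangle}-1-i\langle v,x\rangle1_{\|v\|\le1}\big)\,\bar\nu(dv).$$

**Theorem 1.** *The following are equivalent.*

**(a)** *$f$ is stochastically integrable.*

**(b)** *These three conditions hold:*

1. *$a(g_{x_n}(\cdot))\to0$ weakly in $L^1[0,T]$ for every null sequence $(x_n)$;*
2. *$r$ is the covariance of a Gaussian measure on $V$, that is, $e^{-r/2}$ is Radon;*
3. *$\nu$ extends to a Lévy measure on $V$.*

**(c)** *Condition (1) holds and $|\varphi|^2$ is Radon.*

The equivalence (a)⇔(b) is Riedle's theorem [1, Theorem 5.6]. There, (1) is phrased as weak\*-to-weak sequential continuity of $x\mapsto a(g_x)$. The form above is the one used in its proof [1, Lemma 5.8] and in the restatement in [8]. Proposition 6 also gives continuity at every point, in the setting of [1].

### Previous work

The Gaussian case is due to Brzeźniak and van Neerven [4] and van Neerven and Weis [11]. Rosiński [13] treated vector-valued integrands and scalar random measures. The only proof of the general theorem known to me is the original one. Later papers quote it [8], or treat Hilbert–Schmidt integrands between Hilbert spaces [3, 7].

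After constructing the cylindrical integral, the proof in [1] uses:

- a splitting of $L$ into Gaussian and jump parts, each assumed continuous on $U^*$;
- the Gaussian domination theorem [1, Theorem 3.3];
- a domination theorem for cylindrical Lévy measures [1, Theorem 3.4], proved from a σ-finite version of Prokhorov's projective limit theorem and the theory of Lévy measures in [9];
- an analysis of the correction between two truncation functions [1, Lemma 5.7];
- the Lévy–Khintchine theorem in Banach spaces.

### What is new

The contribution is a proof that uses none of these five ingredients. Passing through (c) removes the correction term. One lemma then produces the integrals over all Borel sets, the Gaussian measure, and the measure with transform $e^\Lambda$. We quote no result of [1].

Besides elementary probability and functional analysis, we use the Lévy–Khintchine formula in $\mathbb R^n$, Kolmogorov's extension theorem, and three textbook facts about a separable Banach space $V$:

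- Borel probability measures on $V$ are tight.
- The unit ball of $V^*$ is weak\* compact and metrisable.
- A linear functional on $V^*$ that tends to $0$ along null sequences is evaluation at a point of $V$ [10, Corollary 2.7.10].

The individual ideas have classical sources. Lemma 2 is a cylindrical form of the shift-compactness of convolution factors [12, Chapter III], familiar from the Itô–Nisio theorem [6]. Constructing a Lévy measure on $\mathbb R^{\mathbb N}$ and then locating it in a subspace follows Rosiński's transfer of regularity [14]. Inequality (2.1) is the usual truncation inequality.

## 2. The cylindrical integral

**The symbol is continuous and grows at most quadratically.** If $u_n\to u$, then $e^{t\Psi(u_n)}\to e^{t\Psi(u)}$ for every $t\ge0$. Integrating against $e^{-t}dt$ gives $(1-\Psi(u_n))^{-1}\to(1-\Psi(u))^{-1}$. So $\Psi$ is continuous. By (1.1),

$$|\Psi(2u)-2\Psi(u)|=\Big|-q(u)+\int(e^{i\beta}-1)^2\mu_u(d\beta)\Big|\le2|\operatorname{Re}\Psi(u)|.$$

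Hence $|\Psi(2u)|\le4|\Psi(u)|$. Since $\Psi$ is bounded near $0$, we get $|\Psi(u)|\le C(1+\|u\|^2)$. By dominated convergence along subsequences, $g\mapsto\int_0^T\Psi(g)\,ds$ is therefore continuous on $L^2([0,T];U^*)$.

**The integral.** For a step function $g=\sum_j1_{(t_j,t_{j+1}]}u_j$, let $J(g)=\sum_j(L(t_{j+1})-L(t_j))u_j$. Independence of increments gives

$$Ee^{iJ(g)}=\exp\int_0^T\Psi(g(s))\,ds.$$

Thus the linear map $J$ is continuous from the $L^2$ norm to convergence in probability. It extends to all of $L^2([0,T];U^*)$, and the formula persists. On regulated functions it agrees with the integral of [1]. (Some extension beyond regulated functions is needed: contrary to [1, Lemma 5.3], $1_Ag$ need not be regulated when $g$ is.)

Define $Z_Ax=J(1_Ag_x)$. Then

$$\varphi_A=e^{\Phi_A},\qquad \Phi_A(x)=\int_A\Psi(g_x(s))\,ds,\qquad \varphi=\varphi_A\varphi_{A^c}.$$

Write $\Phi=\Phi_{[0,T]}$. The map $x\mapsto g_x\in L^2$ is bounded, by the closed graph theorem. So $Z_A$ and $\Phi_A$ are norm continuous, and $\Phi_A$ is bounded on bounded sets.

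**One estimate.** Let $k(u)=q(u)+\int(\beta^2\wedge1)\,\mu_u(d\beta)$. The elementary inequalities

$$|e^{i\beta}-1-ih(\beta)|\le2(\beta^2\wedge1),\qquad \int_0^1(1-\cos t\beta)\,dt\ge\tfrac17(\beta^2\wedge1)$$

give

$$|\Psi(u)-ia(u)|\le2k(u),\qquad k(u)\le7\int_0^1|\operatorname{Re}\Psi(tu)|\,dt.\tag{2.1}$$

In particular, $a$ and $k$ also grow at most quadratically. Put

$$\kappa(x)=\int_0^Tk(g_x)\,ds=r(x)+\int(\beta^2\wedge1)\,\nu_x(d\beta).$$

Since $\operatorname{Re}\Psi\le0$, integrating (2.1) yields

$$\Big|\Phi_A(x)-i\int_Aa(g_x)\,ds\Big|\le2\kappa(x),\qquad\kappa(x)\le7\int_0^1|\operatorname{Re}\Phi(tx)|\,dt.\tag{2.2}$$

Integrating (1.1) shows that $\nu_{x_1,\dots,x_n}$ is the Lévy measure of the infinitely divisible vector $(Z_{[0,T]}x_j)_{j\le n}$. Hence these measures are consistent under linear maps, off the origin.

All the integrands in $s$ are measurable. Indeed, if $F$ is bounded, continuous and zero near the origin, then [15, Corollary 8.9]

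$$\int F\,d\mu_{u_1,\dots,u_n}=\lim_{m\to\infty}m\,EF\big(L(1/m)u_1,\dots,L(1/m)u_n\big).$$

This is a Borel function of $(u_1,\dots,u_n)$. A monotone class argument gives the same for every Borel $F\ge0$, and then $q$ and $a$ are Borel by (1.1).

## 3. Proof that (a)⇔(c)

Fix a sequence $(d_k)$ that is weak\* dense in the unit ball of $V^*$. Identify $v\in V$ with the sequence $(v_k)=(\langle v,d_k\rangle)\in\mathbb R^{\mathbb N}$, so that $\|v\|=\sup_k|v_k|$. If $V_0\subseteq V$ is countable and dense, completeness gives

$$V=\Big\{y\in\mathbb R^{\mathbb N}:\inf_{v\in V_0}\sup_k|y_k-v_k|=0\Big\}.$$

So $V$ and its balls are Borel in $\mathbb R^{\mathbb N}$. The inclusion is continuous, so the Borel sets of $V$ are exactly the Borel sets of $\mathbb R^{\mathbb N}$ contained in $V$.

**Lemma 2 (factors).** *Let $X:V^*\to L^0(\Omega)$ be linear, with a ∗-continuous c.c.f. $\psi$. If $\psi\psi'$ is Radon for some c.c.f. $\psi'$, then $X$ is induced. In particular, $\psi$ is Radon.*

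*Proof.* Let $Y$ have c.c.f. $\psi'$, let $\lambda$ be the law of $(Yd_k)_k$, and let $\xi=(Xd_k)_k$. Comparing finite-dimensional characteristic functions shows that $\operatorname{law}(\xi)*\lambda$ is the measure on $V$ with transform $\psi\psi'$. By Fubini,

$$\int P(\xi+y\in V)\,\lambda(dy)=1.$$

So there is a fixed $y\in\mathbb R^{\mathbb N}$ for which $S=\xi+y$ is a.s. $V$-valued.

Put $c(x)=\langle S,x\rangle-Xx$. This is linear in $x$, and $c(d_k)=y_k$ is deterministic. Along a null sequence, $c(x_n)\to0$ in probability, because $\psi(tx_n)\to1$ for all $t$.

Every $x$ in the unit ball is the weak\* limit of a sequence taken from $\{d_k\}$. Hence $c(x)$ is a limit in probability of constants, so it is deterministic. Thus $c$ is a linear functional on $V^*$ that tends to $0$ along null sequences, and $c=\langle v,\cdot\rangle$ for some $v\in V$. Then $S-v$ induces $X$. ∎

**Lemma 3.** *Suppose $|\varphi|^2$ is Radon. Then $\kappa\to0$ along null sequences, and (1) holds if and only if every $\varphi_A$ is ∗-continuous.*

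*Proof.* Let $(x_n)$ be null. Since $|\varphi|^2=e^{2\operatorname{Re}\Phi}$ is ∗-continuous, $\operatorname{Re}\Phi(tx_n)\to0$ for each $t$. By (2.2) and bounded convergence, $\kappa(x_n)\to0$.

The sequence $a(g_{x_n})$ is bounded in $L^1$. It therefore tends weakly to $0$ exactly when its integral over every Borel set $A$ does. By (2.2), this is equivalent to $\Phi_A(x_n)\to0$ for every $A$. So (1) implies that every $\varphi_A$ is ∗-continuous.

Conversely, let $\varphi_A$ be ∗-continuous. The characteristic functions $t\mapsto e^{\Phi_A(tx_n)}$ tend to $1$ pointwise, hence uniformly on $[0,1]$. The exponent is continuous in $t$ and vanishes at $t=0$, so for large $n$ it is the principal logarithm. Hence $\Phi_A(x_n)\to0$. ∎

**(a)⇒(c).** Every $\varphi_A$ is Radon, and hence ∗-continuous. Also $|\varphi|^2$ is Radon. Lemma 3 gives (1).

**(c)⇒(a).** By Lemma 3, $\varphi_A$ is ∗-continuous. The product $\varphi_A\cdot(\varphi_{A^c}\overline\varphi)=|\varphi|^2$ is Radon. By Lemma 2, $Z_A$ is induced. ∎

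## 4. Proof that (b)⇔(c)

Whenever $\bar\nu$ extends $\nu$ and $\Lambda$ is defined, taking real parts of the exponents gives

$$|\varphi|^2=e^{-r/2}\,e^{-r/2}\,e^{\Lambda}\,\overline{e^{\Lambda}}.\tag{4.1}$$

**(b)⇒(c).** All four factors in (4.1) are Radon.

**(c)⇒(b).** Let $\rho$ be the measure on $V$ with transform $|\varphi|^2$. We construct $\bar\nu$ and then apply Lemma 2 to (4.1). Let $p_n:\mathbb R^{\mathbb N}\to\mathbb R^n$ be the coordinate projection, and put $\rho_n=\rho\circ p_n^{-1}$ and $\nu_n=\nu_{d_1,\dots,d_n}$.

*Step 1. There is a unique measure $\bar\nu$ on $\mathbb R^{\mathbb N}\setminus\{0\}$ whose image under each $p_n$ is $\nu_n$ off the origin.*

The sets $E_k=\{y_1=\dots=y_{k-1}=0\ne y_k\}$ partition $\mathbb R^{\mathbb N}\setminus\{0\}$. For fixed $k$, the measures $(y_k^2\wedge1)1_{E_k}\,\nu_n(dy)$, $n\ge k$, are finite and consistent. Kolmogorov's theorem extends them uniquely to $\mathbb R^{\mathbb N}$. Divide by $y_k^2\wedge1$ and sum over $k$. The resulting measure is σ-finite.

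*Step 2. The measure $\bar\nu$ is carried by $V$, is finite on $\{\|v\|>1\}$, and extends $\nu$.*

Let $K\subseteq V$ be compact with $\rho(K^c)<1/e$, and put $K_n=p_nK$. Let $\sigma\le\nu_n$ be a measure of mass $m\le1$ carried by the complement of $K_n-K_n$.

The Lévy measure of $\rho_n$ is $\nu_n$ plus its reflection, so it dominates $\sigma$. Hence, for some probability measure $\eta$,

$$\rho_n=\eta*e^{-m}\sum_{j\ge0}\frac{\sigma^{*j}}{j!}\ \ge\ e^{-1}\,\eta*(\delta_0+\sigma).$$

For each $y$, either $y\notin K_n$, or $y+z\notin K_n$ for $\sigma$-almost every $z$. In both cases $(\delta_0+\sigma)(K_n^c-y)\ge m$. Therefore

$$m\le e\,\rho_n(K_n^c)\le e\,\rho(K^c)<1.$$

Since $\sigma$ was arbitrary, $\nu_n((K_n-K_n)^c)\le e\rho(K^c)$. By compactness, the sets $\{y:p_ny\notin K_n-K_n\}$ increase to $\mathbb R^{\mathbb N}\setminus(K-K)$. Thus

$$\bar\nu\big(\mathbb R^{\mathbb N}\setminus(K-K)\big)\le e\,\rho(K^c).$$

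Since $\rho$ is tight, $\bar\nu$ is carried by $V$. The compact set $(K-K)\cap\{\|v\|\ge1\}$ is covered by finitely many of the open sets $\{|v_k|>1/2\}$, each of finite measure. So $\bar\nu(\|v\|>1)<\infty$.

Given $x_1,\dots,x_l$ in the unit ball, repeat the construction with the sequence $x_1,\dots,x_l,d_1,d_2,\dots$. The new measure on $V$ has image $\nu_{x_1,\dots,x_l}$ under $(x_1,\dots,x_l)$, off the origin. It still has the images $\nu_n$, so it equals $\bar\nu$ by the uniqueness in Step 1. Rescaling the $x_j$ shows that $\bar\nu$ extends $\nu$.

*Step 3. The functions $e^{-r/2}$ and $e^\Lambda$ are Radon.*

Let $M\ge1$ and $\|x\|\le M$. On $\{\|v\|\le1\}$, the integrand of $\Lambda(x)$ has modulus at most $M^2(\langle v,x\rangle^2\wedge1)$. So $\Lambda$ is well defined, and

$$|\Lambda(x)|\le M^2\kappa(x)+\int_{\|v\|>1}|e^{i\langle v,x\rangle}-1|\,\bar\nu(dv).$$

Also $0\le r\le\kappa$. By Lemma 3 and dominated convergence, $\Lambda$ and $r$ tend to $0$ along null sequences.

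On each finite-dimensional subspace, $-r/2$ and $\Lambda$ are Lévy–Khintchine exponents, since changing the truncation adds only an imaginary linear term. So $e^{-r/2}$ and $e^\Lambda$ are ∗-continuous c.c.f.s. By (4.1) and Lemma 2, both are Radon. This proves (2) and (3), and completes the proof of Theorem 1. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### Reflexive spaces

**Corollary 4.** *If $V$ is reflexive, then $f$ is stochastically integrable if and only if $|\varphi|^2$ is Radon, and if and only if (2) and (3) hold. In every non-reflexive $V$, condition (1) cannot be dropped.*

*Proof.* Section 4 did not use (1). So (2) and (3) together are equivalent to $|\varphi|^2$ being Radon, and it remains to show that this suffices.

Since $V^*$ is separable, we may take $(d_k)$ norm dense in its unit ball. Run the proof of Lemma 2 with $X=Z_A$, using norm continuity in place of ∗-continuity. The functional $c$ is deterministic and lies in $V^{**}=V$. So $Z_A$ is induced.

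If instead $z\in V^{**}\setminus V$, take $U=V$, $f=\mathrm{Id}$ and $L(t)u=t\,z(u)$. Then (2) and (3) hold, but $f$ is not integrable. ∎

A related criterion without a drift condition, for cylindrical Lévy processes in weighted Besov spaces, appears in [5].

### Hilbert spaces

We also recover the Hilbert space criterion [1, Theorem 5.10], now without its drift condition. The Gaussian averaging used here is classical and also appears in [1].

**Corollary 5.** *Let $V$ be a Hilbert space with orthonormal basis $(e_k)$. Then $f$ is stochastically integrable if and only if*

$$\sum_kr(e_k)<\infty\qquad\text{and}\qquad\lim_{m\to\infty}\sup_{n\ge m}\int(|y|^2\wedge1)\,\nu_{e_m,\dots,e_n}(dy)=0.$$

*Proof.* The two conditions say that

$$\tau:=\sum_{k=m}^nr(e_k)+\int(|y|^2\wedge1)\,\nu_{e_m,\dots,e_n}(dy)\to0\qquad(n\ge m\to\infty).$$

Let $X$ be the difference of two independent copies of $Z_{[0,T]}$. Since $X$ is norm continuous, $|\varphi|^2$ is Radon exactly when $\sum_k(Xe_k)^2<\infty$ a.s.

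Let $\gamma=(\gamma_m,\dots,\gamma_n)$ be a standard Gaussian vector. Put $G=\sum_{k=m}^n\gamma_ke_k$ and

$$W=-2\operatorname{Re}\Phi(G)=r(G)+2\int(1-\cos\gamma\cdot y)\,\nu_{e_m,\dots,e_n}(dy).$$

By Fubini, $E\exp\big(-\frac12\sum_{k=m}^n(Xe_k)^2\big)=Ee^{-W}$. So $|\varphi|^2$ is Radon exactly when $W\to0$ in probability.

The identity $E\cos\gamma\cdot y=e^{-|y|^2/2}$ gives $EW\ge\tau/2$. Minkowski's inequality gives $\|W\|_{L^2}\le4\tau$. By the Paley–Zygmund inequality, $P(W\ge\tau/4)\ge1/256$. Hence $W\to0$ in probability exactly when $\tau\to0$. Apply Corollary 4. ∎

### Continuity away from the origin

The map $x\mapsto a(g_x)$ is not linear, and integrability alone does not make it continuous away from $0$. For example, if $U=V=\mathbb R$, $f=1$ and $L$ is a standard Poisson process, then $a=h$, which jumps at $\pm1$. In [1], however, $a$ is taken to be continuous. In that case Theorem 1 also holds with the stronger reading of (1).

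**Proposition 6.** *If $a$ is continuous and $f$ is stochastically integrable, then $a(g_{x+x_n})\to a(g_x)$ weakly in $L^1$ for every $x$ and every null sequence $(x_n)$.*

*Proof.* Let $H(\alpha,\beta)=h(\alpha+\beta)-h(\alpha)-h(\beta)$. This function is odd, bounded by $3$, and zero on $[-\frac12,\frac12]^2$. By (1.1),

$$D(u,w):=a(u+w)-a(u)-a(w)=\int H\,d\mu_{u,w}.$$

Let $\varepsilon\downarrow0$ in $D(u,\varepsilon w)=\int H(\alpha,\varepsilon\beta)\,d\mu_{u,w}$. Continuity of $a$ and dominated convergence give

$$\mu_{u,w}(\alpha=1,\ \beta>0)=\mu_{u,w}(\alpha=-1,\ \beta<0).$$

Replacing $w$ by $w-tu$ gives $\mu_{u,w}(\alpha=1,\beta>t)=\mu_{u,w}(\alpha=-1,\beta<-t)$ for all real $t$. So $\mu_{u,w}$ is symmetric on $\{|\alpha|=1\}$, and this set contributes nothing to $D(u,w)$.

Let $0<\delta\le\frac12$ and $|\beta|\le\delta$. Then $H=0$ for $|\alpha|\le1-\delta$, and $H=-\beta$ for $|\alpha|>1+\delta$. Hence

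$$|D(u,w)|\le3\delta^{-2}k(w)+3\mu_u\big(0<\big||\alpha|-1\big|\le\delta\big)+\delta\,\mu_u(|\alpha|>1).$$

The last two terms sum to at most $13k(u)$ and tend to $0$ with $\delta$. Put $u=g_x(s)$ and $w=g_{x_n}(s)$, and integrate in $s$. Let $n\to\infty$, using $\kappa(x_n)\to0$, and then let $\delta\to0$. This shows that $D(g_x,g_{x_n})\to0$ in $L^1$. Condition (1) finishes the proof. ∎
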